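# Euler characteristics of crepant resolutions of arbitrary Weierstrass models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Kodaira's formula for the Euler characteristic of an elliptic surface to all dimensions. For every Weierstrass model with canonical singularities, the formula gives the stringy Euler characteristic, and the pushforward of the stringy Chern class, from vanishing orders on a log resolution of the base. It therefore gives the Euler characteristic of every crepant resolution, with no assumption on the gauge group, the Mordell–Weil group or the coefficients. For nondegenerate Tate models with any number of gauge divisors, we express the generating function through the Newton polyhedron. We evaluate it in closed form for the families $\mathrm I_N$ and $\mathrm I_N^*$, and we determine which Tate forms have crepant resolutions in all dimensions.

## 1. Introduction

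Kodaira proved that the Euler characteristic of a minimal elliptic surface is the sum of the vanishing orders of its discriminant [Ko]. In higher dimensions, minimal surfaces are replaced by crepant resolutions of Weierstrass models. Their Euler characteristics enter the anomaly and tadpole conditions of F-theory.

Miranda resolved elliptic threefolds with a restricted list of collisions [Mi]. Grassi and Morrison treated Calabi–Yau threefolds with simple gauge group under genericity assumptions [GM]. Over a base of any dimension, Aluffi and Esole computed the generating function of a smooth Weierstrass model [AE]. Building on [FH1], Esole, Jefferson and Kang found the generating functions of a finite list of Tate models, assuming that a given sequence of blowups is a crepant resolution [EJK]. They left aside $\mathrm I_N$ for $N>5$ and $\mathrm I^*_N$ for $N>1$.

Later work computed Hirzebruch classes for fourteen families [FH2], Chern numbers of fourfolds including SU(6) and SU(7) [EK], and individual semisimple models such as [EJaK]. Jefferson and Turner gave an algorithm for intersection numbers and ran it on the classical groups up to rank twenty [JT]. Each of these computations starts from an explicit resolution of a particular family.

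We prove one formula that applies to all Weierstrass models and does not require resolving the total space. We then find closed generating functions for the infinite families.

### 1.1 Conventions

We work over $\mathbb C$. The base $B$ is smooth and projective, $\mathscr L$ is a line bundle on $B$, and $L=c_1(\mathscr L)$. A Weierstrass model $\varphi:W\to B$ is the closure in $\mathbb P(\mathscr O\oplus\mathscr L^2\oplus\mathscr L^3)$ of
$$y^2=x^3+fx+g,\qquad \Delta=4f^3+27g^2\not\equiv0 .$$
We write $c(B)=c(TB)\cap[B]$, and Chow groups have rational coefficients.

For a simple normal crossing (snc) divisor $\sum D_i$, the set $D_I^\circ$ consists of the points lying on exactly the $D_i$ with $i\in I$. Constructible functions are pushed forward by integrating over fibers with respect to $\chi$. The stringy function $\Phi_W$ and the stringy Chern class $c_{\rm st}(W)$ are recalled in §2.

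### 1.2 Kodaira's formula in all dimensions

Choose a projective birational morphism $\beta:\widetilde B\to B$, with $\widetilde B$ smooth, such that:

- the ideal $(f^3,g^2)$ becomes invertible on $\widetilde B$;
- the exceptional divisors and the zeros of $\Delta$ lie in an snc divisor $\sum D_i$.

Such a morphism exists by Hironaka's theorem. Let $v_i$ be the order of vanishing along $D_i$, and put
$$w_i=\min\Big(\frac{v_i(f)}4,\frac{v_i(g)}6\Big),\qquad n_i=v_i(\Delta)-12w_i,\qquad A_i=1+v_i(K_{\widetilde B/B})-w_i .$$
Thus $n_i$ is the order of the pole of the $j$-invariant. For a set $I$ of indices, let $m_I$ be the least common denominator of the $w_i$, $i\in I$, with $m_\emptyset=1$. Define
$$e_I=\begin{cases}9/4&\text{if $m_I=2$ and the vectors $(2w_i,n_i)$, $i\in I$, span }(\mathbb Z/2)^2,\\ 12(m_I-1)/m_I^2&\text{otherwise,}\end{cases}$$
$$\kappa_I=\frac1{\prod_{i\in I}A_i}\Big(e_I+\frac1{m_I^2}\sum_{i\in I}\frac{n_i}{A_i}\Big).$$

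**Theorem 1.1.** *A Weierstrass model $W$ has canonical singularities if and only if all $A_i>0$. In that case*
$$\varphi_*\Phi_W=\beta_*\sum_I\kappa_I\mathbf 1_{D_I^\circ},\qquad
\varphi_*c_{\rm st}(W)=\beta_*\Big(\frac{\sum_I\kappa_I\prod_{i\in I}D_i}{\prod_i(1+D_i)}\,c(\widetilde B)\Big).$$
*In particular, if $Y\to W$ is any crepant resolution, the second expression is the pushforward of $c(Y)$ to $B$, and for every $b\in B$*
$$\chi(Y)=\sum_I\kappa_I\,\chi(D_I^\circ),\qquad \chi(Y_b)=\sum_I\kappa_I\,\chi\big(D_I^\circ\cap\beta^{-1}(b)\big).$$

A model with a crepant resolution has canonical singularities, so the last assertion needs no further hypothesis. The criterion $A_i>0$ is a familiar consequence of the canonical bundle formula. The new content is the value of $\kappa_I$.

### 1.3 Tate models

Let $S=V(s)$ be a smooth divisor, and consider
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i=\alpha_is^{p_i}. \tag{1}$$
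The vector $p=(p_1,p_2,p_3,p_4,p_6)$ is the *Tate form* [Ta, B+]. Section 6 lists eight infinite families of Tate forms and nine sporadic ones.

**Theorem 1.2.** *Suppose that the bundles $\mathscr L^i(-p_iS)$ are globally generated and the $\alpha_i$ are general.*

1. *For the eight infinite families, $\varphi_*c_{\rm st}(W)=Q\,c(B)$, with $Q$ given in Table 1.*
2. *For every listed form other than $\mathrm{II}$ and $\mathrm I_{2n+1}^{\rm ns}$, the model has a projective crepant resolution, whatever the dimension of $B$.*
3. *Form $\mathrm{II}$ has no crepant resolution if $S\cap V(\alpha_6)\ne\emptyset$. Form $\mathrm I_{2n+1}^{\rm ns}$ has none if $S\cap V(a_1^2+4a_2)\cap V(\alpha_6)\neq\emptyset$.*

Part 1 is a special case of Theorem 4.1, which allows arbitrary vanishing orders along any number of divisors.

### 1.4 Strategy

For Theorem 1.1 we pass to a Kummer cover of the base, on which the fibration is semistable, as in Kodaira's construction of singular fibers and in [Na]. The model is then birational to a finite quotient with toric singularities. The weights in our computation are a local form of Batyrev's McKay correspondence [Ba].

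For Tate models we use a relative version of the Newton polyhedron method of [DL, SV]. The polyhedra are dual to the "tops" of Candelas and Font [CF]. Explicit crepant resolutions of Tate forms appear in [LS], and part 2 of Theorem 1.2 follows from standard toric arguments.

### 1.5 Organization of the paper

Section 2 recalls stringy invariants, and Section 3 proves Theorem 1.1. Section 4 gives the pushforward formula for Tate models, and Section 5 contains examples. Section 6 contains the tables and the proof of Theorem 1.2.

## 2. Stringy Euler characteristics

Let $\Omega$ be a nonzero rational form of top degree on a variety $X$. Call $\Omega$ *regular* if it is holomorphic on one, hence every, resolution of $X$. For regular $\Omega$, choose a resolution $\rho:X'\to X$ with $\operatorname{div}\Omega=\sum(a_i-1)E_i$ and $\sum E_i$ snc. Set
$$\Phi_{X,\Omega}=\rho_*\sum_I\frac{\mathbf 1_{E_I^\circ}}{\prod_{i\in I}a_i}.$$

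**Theorem 2.1** ([dFLNU, §2]; see also [Ba, Al]). *The constructible function $\Phi_{X,\Omega}$ does not depend on $\rho$.*

It follows that $\Phi$ commutes with proper birational pushforward and with étale pullback. It is also unchanged when $\Omega$ is multiplied by a unit.

A Weierstrass model is normal and Gorenstein. Locally over $B$, its canonical sheaf is generated by $\Omega=(dx/y)\wedge\omega$, where $\omega$ generates $K_B$. Its singularities are canonical exactly when these forms are regular. The functions $\Phi_{W,\Omega}$ then glue to a function $\Phi_W$.

Let $c_*$ be MacPherson's transformation [Mac], which commutes with proper pushforward and satisfies $c_*\mathbf 1_X=c(X)$ for smooth $X$. By definition $c_{\rm st}(W)=c_*\Phi_W$, and its degree is the stringy Euler characteristic. For a crepant resolution $\rho:Y\to W$ we have $\Phi_W=\rho_*\mathbf 1_Y$, and hence $c_{\rm st}(W)=\rho_*c(Y)$.

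For an snc divisor on a smooth variety $X$, adjunction and inclusion–exclusion give
$$c_*\mathbf 1_{D_I^\circ}=\frac{\prod_{i\in I}D_i}{\prod_i(1+D_i)}\,c(X). \tag{2}$$

In the next lemma, $X_\sigma$ is the affine toric variety of a full-dimensional cone $\sigma\subset N_{\mathbb R}$. Its fixed point is $o$, and $d\log z$ is the invariant volume form of its torus.

**Lemma 2.2.** *Let a finite group $G$ act on a quasi-projective variety $X$, preserving $\Omega$. Let $q\in X$ have stabilizer $G_q$. Suppose that a neighborhood of $q$ has a $G_q$-equivariant étale map to $X_\sigma$, sending $q$ to $o$, such that:*

- *$G_q$ acts on $X_\sigma$ as a subgroup of the torus, faithfully;*
- *$\Omega$ is a unit times the pullback of $z^a\,d\log z$, with $a>0$ on $\sigma\setminus\{0\}$.*

*Then $\Omega$ is regular on $X/G$ near the image $\bar q$, and*
$$\Phi_{X/G,\Omega}(\bar q)=|G_q|\int_\sigma e^{-\langle a,v\rangle}\,dv ,$$
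*where $dv$ is normalized by $N$.*

*Proof.* The unit is an eigenfunction of $G_q$ that does not vanish at $q$. So it is invariant, and therefore $z^a$ is invariant too. The maps from a neighborhood in $X/G_q$ to $X/G$ and to $X_\sigma/G_q$ are étale at the image of $q$. We may thus work on $X_\sigma/G_q$.

This is the toric variety of $\sigma$ for a lattice $N'\supset N$ of index $|G_q|$. Subdivide $\sigma$ into cones that are regular for $N'$. Along the divisor of a primitive ray $v$, the form has order $\langle a,v\rangle-1\ge0$.

The fiber over $\bar o$ is a union of orbits, and only the fixed points have nonzero Euler characteristic. The fixed point of a cone with rays $v_l$ contributes $\prod_l\langle a,v_l\rangle^{-1}$. This is the integral of $e^{-\langle a,v\rangle}$ over that cone for the measure normalized by $N'$, which is $|G_q|\,dv$. ∎

## 3. Proof of Kodaira's formula

Fix $b\in D_I^\circ$, and write $m=m_I$. Let $U$ be a small affine neighborhood of $b$, with local coordinates $t_i$ ($i\in I$) and $z_j$ vanishing at $b$, and with $D_i=V(t_i)$. Pull back $\Omega$ from a neighborhood of $\beta(b)$.

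We construct a model of $W\times_BU$, proper over $U$, on which the integral of $\Phi$ over the fiber at $b$ equals $\kappa_I$. By Theorem 2.1 and (2), this proves all the formulas. We may replace $U$ by an étale neighborhood of $b$ at any time.

### 3.1 The Kummer cover

Let $\widehat U\to U$ be the cover $\tau_i^{12}=t_i$. It is smooth, has group $G=\mu_{12}^I$, and has a single point $\hat b$ over $b$. Put $\lambda=\prod\tau_i^{12w_i}$. The group $G$ acts on $\lambda$ by a character $\psi$ with image $\mu_m$.

Since $(f^3,g^2)=(\lambda^{12})$, the functions $f_0=f/\lambda^4$ and $g_0=g/\lambda^6$ are regular and have no common zero. Substituting $x=\lambda^2x_0$ and $y=\lambda^3y_0$ gives a Weierstrass model over $\widehat U$:
$$\mathcal E:\ y_0^2=x_0^3+f_0x_0+g_0 .$$
Its discriminant is a unit times $\prod t_i^{n_i}$. The group acts on $(x_0,y_0)$ by $(\psi^{-2},\psi^{-3})$, and $\mathcal E/G$ is birational to $W\times_BU$.

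We have $dx/y=\lambda^{-1}dx_0/y_0$ as relative forms. Therefore
$$\Omega=\text{unit}\cdot\prod_{i\in I}\tau_i^{12A_i}\cdot\frac{dx_0}{y_0}\wedge\bigwedge_i\frac{d\tau_i}{\tau_i}\wedge\bigwedge_jdz_j. \tag{3}$$

If $W$ is canonical, the pullback of $\Omega$ has no pole along $\tau_i=0$, so $A_i>0$. Conversely, assume from now on that all $A_i>0$. We will apply Lemma 2.2 at every point of the central fiber, which also proves that $W$ is canonical.

### 3.2 Smooth points of the central fiber

Consider a $G$-equivariant model of $\mathcal E$. Let $C$ be a $G$-stable curve in its fiber over $\hat b$. Suppose that along $C$ the model is smooth over $\widehat U$ and $dx_0/y_0$ generates the relative canonical sheaf.

At $q\in C$, the abelian group $G_q$ has an eigenfunction that is a local coordinate on $C$. Together with the $\tau_i$ and $z_j$, it gives a chart as in Lemma 2.2. Hence $\Phi(\bar q)=|G_q|/\prod(12A_i)$.

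The orbit of $q$ has $|G|/|G_q|$ points, and $|G|=12^{|I|}$. Let $\Gamma$ be the image of $G$ in $\operatorname{Aut}C$. If $\chi(C)=0$, we obtain
$$\int_{C/G}\Phi\,d\chi=\frac1{\prod A_i}\int_C\frac{|G_q|^2}{|G|^2}\,d\chi=\frac{\epsilon(C,\Gamma)}{\prod A_i},\qquad
\epsilon(C,\Gamma):=\frac1{|\Gamma|^2}\sum_{q\in C}\big(|\Gamma_q|^2-1\big). \tag{4}$$

### 3.3 The case of finite $j$

Suppose that all $n_i=0$ for $i\in I$. Then $\mathcal E$ is smooth over $\widehat U$. Its central fiber is an elliptic curve $C$, on which $\Gamma=\mu_m$ acts faithfully and fixes the origin. So $m\in\{1,2,3,4,6\}$, and the stabilizers are classical:

| $m$ | orders of nontrivial stabilizers | $\epsilon(C,\Gamma)$ |
|---|---|---|
| 1 | none | $0$ |
| 2 | $2,2,2,2$ | $3$ |
| 3 | $3,3,3$ | $8/3$ |
| 4 | $4,4,2,2$ | $9/4$ |
| 6 | $6,3,3,2,2,2$ | $5/3$ |

In each case $\epsilon=12(m-1)/m^2=e_I$, and (4) gives $\kappa_I$.

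### 3.4 The case of infinite $j$

Suppose that $n_i>0$ for some $i\in I$. The discriminant of $\mathcal E$ vanishes at $\hat b$, so $f_0$ and $g_0$ are both units there. Hence $4w_i$ and $6w_i$ are integers for all $i\in I$. It follows that $m\le2$, that $\psi=\pm1$, and that $f_0$ and $g_0$ are functions on $U$.

At $b$, the cubic has one simple root and one double root. Étale locally on $U$ we split off the simple root, complete the square, and rescale. This brings $\mathcal E$ to the form
$$y_0^2=(1+x_0)(x_0^2-r^2),\qquad r=c\prod\tau_i^{6n_i},$$
where $c$ is a unit on $U$. The group fixes $x_0$, acts on $y_0$ by $\psi$, and acts on $r$ by a character $\delta$.

For $(\zeta_i)\in G$ we have $\psi=\prod(\zeta_i^6)^{2w_i}$ and $\delta=\prod(\zeta_i^6)^{n_i}$. So $(\psi,\delta)$ maps onto $\{\pm1\}^2$ exactly when the vectors $(2w_i,n_i)$ span $(\mathbb Z/2)^2$.

Blow up the invariant ideal $(x_0,y_0,r)$. Two charts cover the exceptional locus:
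$$\eta^2=(1+r\xi)(\xi^2-1),\qquad x_0=r\xi,\quad y_0=r\eta;$$
$$\eta'^2=(1+x_0)(1-r'^2),\quad x_0r'=r,\qquad y_0=x_0\eta'.$$
The new central fiber consists of two nodes and two copies $C_0,C_1$ of $\mathbb C^*$. Both $C_0$ and $C_1$ satisfy the conditions of §3.2.

*The curve $C_0$.* This is the smooth locus of the original nodal cubic. In the coordinate $z=(\eta'-1)/(\eta'+1)$, the action is $z\mapsto z^\psi$. So $\epsilon=0$ if $m=1$, and $\epsilon=3/2$ if $m=2$.

*The curve $C_1$.* This is the hyperbola $\eta^2=\xi^2-1$, along which $dx_0/y_0=d\xi/\eta$. In the coordinate $z=\xi+\eta$, the action is $z\mapsto\delta z^\psi$. There are three cases.

- If $m=1$, then $\Gamma$ acts freely and $\epsilon=0$.
- If $m=2$ and $|\Gamma|=2$, there are two fixed points and $\epsilon=3/2$.
- If $|\Gamma|=4$, the points $\pm1,\pm\sqrt{-1}$ have stabilizers of order two and $\epsilon=3/4$.

In every case, $C_0$ and $C_1$ together contribute $e_I/\prod A_i$.

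*The nodes.* These are the points $x_0=r'=0$, $\eta'=\pm1$. They form $2/m$ orbits, with stabilizer $\ker\psi$ of order $|G|/m$. Near each node, the functions $x_0,\ r'/c,\ \tau_i,\ z_j$ give an equivariant étale map to the toric variety
$$\Big\{x_0r''=\prod\tau_i^{6n_i}\Big\}\times\mathbb A^{\dim B-|I|}.$$
There $dx_0/y_0$ is a unit times $dx_0/x_0$. The cone of the first factor is $\{v_i\ge0,\ 0\le v_0\le6\sum n_iv_i\}$. By (3), the integral in Lemma 2.2 is
$$\int_{\mathbb R_{\ge0}^I}\Big(6\sum n_iv_i\Big)e^{-12\sum A_iv_i}\,dv=\frac1{|G|\prod A_i}\cdot\frac12\sum\frac{n_i}{A_i}.$$
Multiplying by $(2/m)(|G|/m)$ gives the second term of $\kappa_I$. This proves Theorem 1.1. ∎

**Corollary 3.1.** *If $\sum_I\kappa_I\chi(D_I^\circ\cap\beta^{-1}(b))$ is not an integer for some $b\in B$, then $W$ has no crepant resolution.*

**Corollary 3.2.** *Theorem 1.1 determines all Chern numbers of any crepant resolution $Y$ of any Weierstrass fourfold.*

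*Proof.* We argue as in [EK]. The class $c_1(Y)$ is the pullback of $c_1(B)-L$. So the pushforward of $c(Y)$ determines every number $c_1^ic_{4-i}$. The remaining number $c_2^2$ follows from
$$720\,\chi(\mathscr O_Y)=-c_4+c_1c_3+3c_2^2+4c_1^2c_2-c_1^4$$
and $\chi(\mathscr O_Y)=\chi(\mathscr O_B)-\chi(\mathscr L^{-1})$. The last identity holds because canonical singularities are rational. ∎

## 4. Pushforwards and Tate models

### 4.1 The Newton polyhedron

Let $S_1+\dots+S_\ell$ be an snc divisor, with $S_j=V(s_j)$. In (1), let each $a_i$ be either zero or $\alpha_i\prod_js_j^{p_{ij}}$, and write $p_i=(p_{ij})_j$. The exponents of the monomials are the following points of $\mathbb Z^2\times\mathbb Z^\ell$:
$$P_x=(3,0;0),\quad P_y=(0,2;0),\quad P_1=(1,1;p_1),\quad P_2=(2,0;p_2),$$
$$P_3=(0,1;p_3),\quad P_4=(1,0;p_4),\quad P_6=(0,0;p_6).$$
We omit $P_i$ when $a_i=0$. To these points we attach
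$$u_x=u_y=1,\qquad u_i=\frac1{1+iL-\sum_jp_{ij}S_j}.$$

Let $\Pi$ be the convex hull of the points plus $\sum_j\mathbb R_{\ge0}\mathbf e_j$, where $\mathbf e_j$ is the exponent of $s_j$. For $v\in\mathbb R^2\times\mathbb R^\ell_{\ge0}$, put
$$h(v)=\min_{P\in\Pi}\langle P,v\rangle,\qquad A(v)=v_x+v_y+\sum_jv_j-h(v).$$

For a face $F$ of $\Pi$, including $\Pi$ itself, let $\sigma_F$ be its normal cone. Let $J(F)$ be the set of $j$ for which $\mathbf e_j$ is not a recession direction of $F$. Call $F$ *relevant* if $\bigcap_{j\in J(F)}S_j\ne\emptyset$. Using the lattice measure on the span of $\sigma_F$, set
$$\nu(F)=\int_{\sigma_F}e^{-A(v)}\,dv .$$
For a simplicial cone with primitive generators $v_l$, this is the index of the cone divided by $\prod A(v_l)$.

Keep only the terms of (1) whose exponents lie in $F$, restrict the $\alpha_i$ to $S^\circ_{J(F)}$, and treat the $s_j$ with $j\in J(F)$ as variables. Locally on $S^\circ_{J(F)}$, this gives a function on $(\mathbb C^*)^{2+|J(F)|}\times S^\circ_{J(F)}$, the *face polynomial*. The model is *nondegenerate* if every face polynomial has nonzero differential along its zero set. By Bertini's theorem, this holds when the nonzero $\alpha_i$ are general sections of globally generated bundles.

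Triangulate each face $F$ into cells of dimension $\dim F$ of the form
$$T=\operatorname{conv}(R_0,\dots,R_r)+\sum_{j\in K}\mathbb R_{\ge0}\mathbf e_j,\qquad r+|K|=\dim F,$$
with the $R_l$ among the points $P_\bullet$. Let $\operatorname{Vol}T$ be the absolute determinant of the vectors $R_l-R_0$ and $\mathbf e_j$ in the lattice parallel to $F$. Put
$$S_T=\prod_{j\notin K}S_j,\qquad u_T=\prod_lu_{R_l},\qquad U_T=\begin{cases}1-u_T&r=0,\\(-1)^{r+1}u_T&r>0.\end{cases}$$

**Theorem 4.1.** *Suppose that the model is nondegenerate and that $A>0$ on $\sigma_F\setminus\{0\}$ for each relevant face $F$. Then $W$ has canonical singularities, and $\varphi_*c_{\rm st}(W)=Q\,c(B)$ with*
$$Q=\frac1{\prod_j(1+S_j)}\sum_{F\ \rm relevant}\nu(F)\sum_{T\subset F}\operatorname{Vol}(T)\,S_T\,U_T .$$

### 4.2 Proof of the pushforward formula

Choose a regular fan $\Sigma$ refining the normal fan of $\Pi$, such that $X_\Sigma\to\mathbb A^\ell$ is projective. Let $\mathbb T$ be its torus. The bundles $\mathscr L^2,\mathscr L^3,\mathscr O(S_j)$ and the sections $s_j$ define a map $B\to[\mathbb A^\ell/\mathbb T]$. This map is smooth because $\sum S_j$ is snc.

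Let $\pi:X\to B$ be the pullback of $[X_\Sigma/\mathbb T]$. It is a smooth variety with an snc boundary $\sum D_\rho$, indexed by the rays $v_\rho$ of $\Sigma$. For a cone $\gamma$, write $D_\gamma=\prod_{\rho\in\gamma}D_\rho$.

Let $\widetilde Y\subset X$ be the proper transform of $W$. On each boundary stratum it is cut out by a face polynomial. By nondegeneracy, $\widetilde Y+\sum D_\rho$ is therefore snc. The class of $\widetilde Y$ is
$$\mathcal Y=6L-\sum h(v_\rho)D_\rho .$$

Up to a constant, $\Omega$ is the residue of $dx\wedge dy\wedge\omega$ divided by the Weierstrass polynomial. Hence $\operatorname{div}\Omega=\sum(A(v_\rho)-1)D_\rho|_{\widetilde Y}$, and $W$ is canonical.

The relative logarithmic tangent bundle of $\pi$ is trivial. So (2) and Theorem 2.1 give
$$\varphi_*c_{\rm st}(W)=\frac{c(B)}{\prod(1+S_j)}\sum_\gamma\frac1{\prod_{\rho\in\gamma}A(v_\rho)}\ \pi_*\Big(D_\gamma\frac{\mathcal Y}{1+\mathcal Y}\Big). \tag{5}$$
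Here $\gamma$ runs over the cones whose relative interior lies in that of $\sigma_F$, for some relevant $F$. For a fixed $F$, the weights $1/\prod A(v_\rho)$ of the cones with $\dim\gamma=\dim\sigma_F$ add up to $\nu(F)$. The theorem thus follows from the next lemma.

**Lemma 4.2.** *The class $\pi_*\big(D_\gamma\mathcal Y/(1+\mathcal Y)\big)$ equals $\sum_{T\subset F}\operatorname{Vol}(T)S_TU_T$ if $\dim\gamma=\dim\sigma_F$, and is zero otherwise.*

*Proof.* By flat base change, we may compute in the equivariant Chow ring of $X_\Sigma$. Treat $L$, the $S_j$, and the classes $\xi_x,\xi_y$ of the coordinates $x,y$ as independent variables. We set $\xi_x=2L$ and $\xi_y=3L$ at the end.

For a character $P$, its class is $\theta(P)=\sum_\rho\langle P,v_\rho\rangle D_\rho$, a linear form in $\xi_x,\xi_y,S_j$. Put $\Lambda(P)=6L-\theta(P)$.

Let $\sigma$ be a maximal cone, with dual basis $v_\rho^*$ and associated vertex $P_\sigma$ of $\Pi$. At the corresponding fixed point, $D_\rho$ restricts to $\theta(v_\rho^*)$ and $\mathcal Y$ restricts to $\Lambda(P_\sigma)$. Let $d$ be the codimension of $\gamma$. Localization [EG] gives the first equality in
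$$\pi_*\big(D_\gamma e^{-t\mathcal Y}\big)=\prod_jS_j\sum_{\sigma\supset\gamma}\frac{e^{-t\Lambda(P_\sigma)}}{\prod_{\rho\in\sigma\setminus\gamma}\theta(v_\rho^*)}=(-t)^d\prod_jS_j\int_Fe^{-t\Lambda(P)}\,dP .$$
The integral is $d$-dimensional, and it converges for $t>0$ and $S_j<0$.

The second equality is Brion's formula [Br, Bar]: the integral of an exponential over a pointed polyhedron is the sum of the integrals over its vertex cones, continued as meromorphic functions. It applies directly when $h$ is strictly convex on $\Sigma$. Our $h$ is a limit of such functions, so the identity holds by continuity.

If $\dim F<d$, the integral vanishes. Otherwise, integrate first along the unbounded directions of each cell. The right side becomes
$$\sum_T\operatorname{Vol}(T)\,S_T\,(-t)^r\int_{\Delta_r}e^{-t\sum_l\vartheta_l\Lambda(R_l)}\,d\vartheta ,$$
where $\Delta_r$ is the standard simplex, of volume $1/r!$. This is an identity of power series in $t$.

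Setting $t=0$ shows that $\pi_*D_\gamma$ is the sum of $\operatorname{Vol}(T)S_T$ over the cells with $r=0$. Multiplying by $e^{-t}$ and integrating termwise over $t>0$ gives
$$\pi_*\frac{D_\gamma}{1+\mathcal Y}=\sum_T\operatorname{Vol}(T)\,S_T\,(-1)^r\prod_l\frac1{1+\Lambda(R_l)} .$$
After specialization, the product is $u_T$. Subtracting the two formulas proves the lemma. ∎

## 5. Illustrative examples

**Example 5.1 (surfaces).** Let $B$ be a curve and let $W$ be minimal, with $\beta$ the identity. For the types $\mathrm{II},\mathrm{III},\mathrm{IV},\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*$ we get $\kappa=2,3,4,8,9,10$. For $\mathrm I_N$ we get $N$, and for $\mathrm I_N^*$ we get $2(3+N/2)=N+6$. This is Kodaira's formula.

**Example 5.2 (transverse collisions).** At a transverse crossing of two minimal fiber types, with $(f^3,g^2)$ invertible, the values of $\kappa$ are as follows.

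| Collision | $\kappa$ |
|---|---|
| $\mathrm I_M\times\mathrm I_N$ | $M+N$ |
| $\mathrm I_M\times\mathrm I_N^*$, $M$ even | $N+6+M/2$ |
| $\mathrm I_M\times\mathrm I_N^*$, $M$ odd | $N+(M+9)/2$ |
| $\mathrm{II}\times\mathrm{IV}$, $\ \mathrm{II}\times\mathrm I_0^*$, $\ \mathrm{II}\times\mathrm{IV}^*$ | $3,\ 4,\ 6$ |
| $\mathrm{IV}\times\mathrm I_0^*$, $\ \mathrm{III}\times\mathrm I_0^*$ | $5,\ 6$ |

These are the Euler characteristics of Miranda's fibers [Mi]. The collision $\mathrm{II}\times\mathrm{II}$ gives $12/5$, so it has no crepant resolution.

**Example 5.3 (the cusp).** Let $f$ and $g$ be local coordinates on a surface. Three blowups resolve the discriminant. The exceptional curves have $(w,A)=(\frac16,\frac{11}6),(\frac14,\frac{11}4),(\frac12,\frac92)$, and $n=0$. The last one meets the other two and the proper transform of $\Delta$, which has $w=0$ and $n=1$. Theorem 1.1 gives
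$$\frac{10}{11}+\frac9{11}-\frac23+\frac29\Big(\frac{10}{11}+\frac9{11}+\frac52\Big)=2,$$
the Euler characteristic of a cuspidal cubic. The term $\frac52=\frac94+\frac14$ uses the exceptional value of $e_I$.

## 6. Tables of results

In this section $\ell=1$, and $u_i=1/(1+iL-p_iS)$.

**Table 1. The infinite families.**

| Row | Fiber, group | Tate form $p$ | Range |
|---|---|---|---|
| 1 | $\mathrm I_{2n}^{\rm ns}$, USp$(2n)$ | $(0,0,n,n,2n)$ | $n\ge1$ |
| 2 | $\mathrm I_{2n+1}^{\rm ns}$, USp$(2n)$ | $(0,0,n+1,n+1,2n+1)$ | $n\ge0$ |
| 3 | $\mathrm I_{2n}^{\rm s}$, SU$(2n)$ | $(0,1,n,n,2n)$ | $n\ge2$ |
| 4 | $\mathrm I_{2n+1}^{\rm s}$, SU$(2n+1)$ | $(0,1,n,n+1,2n+1)$ | $n\ge1$ |
| 5 | $\mathrm I_{2n-3}^{*\rm ns}$, Spin$(4n+1)$ | $(1,1,n,n+1,2n)$ | $n\ge2$ |
| 6 | $\mathrm I_{2n-3}^{*\rm s}$, Spin$(4n+2)$ | $(1,1,n,n+1,2n+1)$ | $n\ge2$ |
| 7 | $\mathrm I_{2n-2}^{*\rm ns}$, Spin$(4n+3)$ | $(1,1,n+1,n+1,2n+1)$ | $n\ge1$ |
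| 8 | $\mathrm I_{2n-2}^{*\rm s}$, Spin$(4n+4)$ | $(1,1,n+1,n+1,2n+2)$ | $n\ge1$ |

For $n=1$, rows 7 and 8 are instead the $\mathrm G_2$ and Spin(7) models. The generating functions are:

| Row | $(1+S)\,Q$ |
|---|---|
| 1 | $(1+S)(2-u_2+u_6-2u_2u_6)+nS(1+u_2)$ |
| 2 | $(1+S)(2-u_2-u_6)+(2+\frac S2)(1-u_2)u_6+(n+\frac12)S(1+u_2)$ |
| 3 | $(1+S)(1-u_6)+2nS+(1-u_1)\big[(1+S)(1+u_2+u_2u_4+u_4u_6+2u_6)+S(n-3-(n-2)u_2-u_4)\big]$ |
| 4 | $(1+S)(1-u_6)+(2n+1)S+(1-u_1)\big[(1+S)(1+u_2+2u_2u_6+u_3u_6+u_3)+S(n-2-(n-1)u_2-u_3)\big]$ |
| 5 | $2+(4n-2)S-(1+(2n-4)S)u_2+(1+2S)u_6-(2+S)u_2u_6$ |
| 6, 7 | $2+4nS-(1+(2n-3)S)u_2+(1-S)(1-2u_2)u_6$ |
| 8 | $2+(4n+1)S-(1+(2n-3)S)u_2-Su_4-(1-S)u_2u_4+(1+S)(1-u_4)u_6$ |

**Table 2. The sporadic forms.**

| Fiber | Tate form $p$ | Normals of the bounded facets used below |
|---|---|---|
| II | $(1,1,1,1,1)$ | $(2,3,6)$ |
| $\mathrm I_2^{\rm s}$ | $(0,1,1,1,2)$ | |
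| III | $(1,1,1,1,2)$ | |
| $\mathrm{IV}^{\rm ns}$ | $(1,1,1,2,2)$ | |
| $\mathrm{IV}^{\rm s}$ | $(1,1,1,2,3)$ | |
| $\mathrm{IV}^{*\rm ns}$ | $(1,2,2,3,4)$ | $(4,6,3)$ |
| $\mathrm{IV}^{*\rm s}$ | $(1,2,2,3,5)$ | $(4,6,3),(3,5,2),(2,3,1)$ |
| $\mathrm{III}^*$ | $(1,2,3,3,5)$ | $(6,9,4),(4,5,2)$ |
| $\mathrm{II}^*$ | $(1,2,3,4,5)$ | $(10,15,6)$ |

The split fiber $\mathrm I_0^{*\rm s}$ is not specified by vanishing orders alone. It is covered by Theorem 1.1.

### 6.1 Proof of Theorem 1.2, part 1

Triangulate the bounded facets of $\Pi$. The unbounded cells lie vertically over the triangles, the boundary edges, and the corners $P_x,P_y,P_6$. The cells over $P_x$ and $P_y$ contribute nothing, since $u_x=u_y=1$. The other unbounded faces have $\nu=1$, because the vertical facets have normals $(1,0,0)$, $(0,1,0)$ and $(-2,-3,0)$, each with $A=1$.

Theorem 4.1 therefore reads
$$(1+S)Q=\sum_{\rm vertices}c_T(1-u_T)+\sum_{\rm edges}c_Tu_T-\sum_{\rm triangles}c_Tu_T,\qquad c_T=c_T'+c_T''S. \tag{6}$$
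The coefficients are as follows.

- For a triangle or a boundary edge, $c'_T$ is the normalized volume of its projection to $\mathbb R^2$. For $P_6$ it is $1$, and otherwise it is $0$.
- If $T$ has full dimension in a face $F$, then $c''_T=\nu(F)\operatorname{Vol}T$. Otherwise $c''_T=0$.

We name each cell by the subscripts of its vertices. Below we list each bounded facet with its primitive normal, followed by the weights $c_T$. Every normal has $A=1$, except $(N,N,2)$ in row 2, which has $A=2$. So the positivity hypothesis of Theorem 4.1 holds. Each $c''_T$ is read off from determinants of the adjacent normals.

**Row 1.** Facets $yx2$: $(0,0,1)$ and $y26$: $(n,n,1)$.
- Triangles: $yx2$: $2+2S$; $y26$: $4+4S$.
- Edges: $yx,x2$: $1+S$; $26,y6$: $2+2S$; $y2$: $2nS$.
- Vertices: $2$: $nS$; $6$: $1+S$.

**Row 2**, with $N=2n+1$. Facets $yx2$: $(0,0,1)$ and $y26$: $(N,N,2)$.
- Triangles: $yx2$: $2+2S$; $y26$: $4+S$.
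- Edges: $yx,x2$: $1+S$; $26,y6$: $2+S/2$; $y2$: $NS$.
- Vertices: $2$: $NS/2$; $6$: $1+S$.

**Row 3.** Facets $yx1$: $(0,0,1)$; $x12$: $(1,2,1)$; $124$: $(n-1,n,1)$; $y146$: $(n,n,1)$.
- Triangles: $yx1,x12,124,146$: $1+S$; $y16$: $2+2S$.
- Edges: $yx,x2,24,46$: $1+S$; $y6$: $2+2S$; $x1,14$: $S$; $12$: $(n-2)S$; $y1$: $nS$.
- Vertices: $1$: $(2n-2)S$; $2$: $(n-2)S$; $4$: $S$; $6$: $1+S$.

**Row 4.** Facets $yx1$: $(0,0,1)$; $x12$: $(1,2,1)$; $1263$: $(n,n+1,1)$; $y13$: $(n,n,1)$.
- Triangles: $yx1,x12,136,y13$: $1+S$; $126$: $2+2S$.
- Edges: $yx,x2,36,y3$: $1+S$; $26$: $2+2S$; $x1,13$: $S$; $12$: $(n-1)S$; $y1$: $nS$.
- Vertices: $1$: $(2n-1)S$; $2$: $(n-1)S$; $3$: $S$; $6$: $1+S$.

Rows 5–8 all contain the facet $yx2$, with normal $(2,3,2)$ and weight $2+S$. They also all contain the edges $yx$ and $x2$, each of weight $1+2S$. Their remaining cells are as follows.

**Row 5.** Facet $y26$: $(2n-1,2n,2)$, of weight $4+2S$.
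- Edges: $26$: $2+S$; $y6$: $2+4S$; $y2$: $(2n-3)S$.
- Vertices: $2$: $(4n-6)S$; $6$: $1+2S$.

**Row 6.** Facets $y23$: $(2n-1,2n,2)$ and $236$: $(n,n+1,1)$, of weights $2+S$ and $2+2S$.
- Edges: $y3$: $1+2S$; $36$: $1+S$; $26$: $2+2S$; $y2$: $(2n-3)S$; $23$: $S$.
- Vertices: $2$: $(4n-5)S$; $3$: $2S$; $6$: $1+S$.

**Row 7.** Facet $y26$: $(2n,2n+1,2)$, of weight $4+2S$.
- Edges: $26$: $2+4S$; $y6$: $2+S$; $y2$: $(2n-2)S$.
- Vertices: $2$: $(4n-4)S$; $6$: $1+2S$.

**Row 8.** Facets $y24$: $(2n,2n+1,2)$ and $y46$: $(n+1,n+1,1)$, of weights $2+S$ and $2+2S$.
- Edges: $24$: $1+2S$; $46$: $1+S$; $y6$: $2+2S$; $y2$: $(2n-2)S$; $y4$: $S$.
- Vertices: $2$: $(4n-4)S$; $4$: $2S$; $6$: $1+S$.

For the smallest $n$ in rows 3, 4, 7 and 8, two facets merge, and the weights of the cells that cease to be faces vanish. Substituting in (6) gives Table 1. In row 6 one also uses $2/u_3=1/u_6+1+S$. ∎

### 6.2 Proof of Theorem 1.2, parts 2 and 3

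*Existence.* In rows 1 and 3–8, and for the last four sporadic forms, all bounded facets have primitive normals with $A=1$.

Subdivide the orthant $\mathbb R^3_{\ge0}$ into the domains of linearity of $h$. On the boundary of the orthant $h=0$, so the boundary is not subdivided. On each maximal cone, $A$ is an integral linear function equal to $1$ on the primitive generators. The cone is therefore the cone over a lattice polygon at height one.

Take star subdivisions at all lattice points of these polygons. A lattice triangle with no other lattice points is unimodular. So we obtain a regular projective subdivision, all of whose rays have $A=1$.

This subdivision defines a modification of the ambient bundle that is an isomorphism outside $x=y=s=0$. As in §4.2, the proper transform of $W$ is smooth and $\Omega$ has no zeros on it. It is a projective crepant resolution.

For $\mathrm I_2^{\rm s}$, III and $\mathrm{IV}^{\rm ns}$, blow up $(x,y,s)$ as in [EJK], with exceptional coordinate $e_1$. For $\mathrm{IV}^{\rm s}$, then also blow up $(y,e_1)$. These blowups are crepant, since the multiplicities along the centers are $2$ and $1$.

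Where the new coordinate $s$ is nonzero, the family of equations obtained by varying $\alpha_3$ and $\alpha_6$ has no base points in the affine part, so Bertini's theorem applies. Where $s=0$, the equation forces $x\ne0$, and its derivative in $e_1$ is $\pm x^3$. Thus the proper transform is smooth.

*Nonexistence.* For $b\in S$, the stratification used in (5) gives
$$\varphi_*\Phi_W(b)=\sum_{F\ \rm bounded}\nu(F)\,\chi(Z_{F,b}).$$
Here $Z_{F,b}$ is the zero set of the face polynomial at $b$, in a torus of dimension $\dim F$. The strata of cones with $\dim\gamma<\dim\sigma_F$ have a factor $\mathbb C^*$ and contribute nothing.

For form II, take $b$ with $\alpha_6(b)=0$. Only the edge $yx$ and the vertex $P_6$ contribute, each with $\nu=6/5$. The total is $12/5$.

For row 2, complete the square so that $a_1=a_3=0$. This replaces $\alpha_2$ by $(a_1^2+4a_2)/4$, does not change $\alpha_6|_S$, and keeps the coefficients general. Take $b$ with $\alpha_2(b)=\alpha_6(b)=0$. Only the edge $yx$ and the vertices $P_2,P_6$ contribute. The total is $1+(2n+1)/2+1$.

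Neither total is an integer, so no crepant resolution exists. ∎

### 6.3 Threefolds and fourfolds

Write $c_i=c_i(TB)$. Over a surface, Table 1 gives the stringy Euler characteristic $\int_B(12c_1L-72L^2+q)$, with $q$ as follows.

| Model | $q$ |
|---|---|
| $\mathrm I_N^{\rm s}$, $N\ge3$ | $16N\,LS-N(N+1)S^2$ |
| $\mathrm I_N^{\rm ns}$, $N$ even | $15N\,LS-N(N+1)S^2$ |
| $\mathrm I_N^{\rm ns}$, $N$ odd | $(15N-3)LS-N(N+1)S^2$ |
| Row 5 | $36n\,LS-4n(n+1)S^2$ |
| Rows 6, 7 | $(36n+12)LS-4n(n+2)S^2$ |
| Row 8 | $(36n+28)LS-4(n^2+3n+1)S^2$ |

For a Calabi–Yau fourfold with group SU$(N)$, $N\ge3$, write $N=2n+\varepsilon$ with $\varepsilon\in\{0,1\}$. Then
$$\chi(Y)=\int_B\Big(12c_1c_2+360c_1^3-(147N+12+3\varepsilon)c_1^2S+(21N^2+6-3n)c_1S^2-(N^3-N)S^3\Big).$$
For $N=5,6,7$ this agrees with [EK].

**Remark 6.1.** In [EJK], the fiber $\mathrm I_3^{\rm ns}$ is assigned the generating function of $\mathrm I_2$, under the hypothesis that one blowup resolves the model. Over a surface, our values differ by $2S(6L-3S)$. This is twice the number of nodes left by that blowup; see [AGW] for these singularities.

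**Remark 6.2.** Without a genericity condition, no formula depending only on the fiber type, $L$ and $S$ can hold. The form $(0,2,2,4,6)$ also has fiber $\mathrm I_6^{\rm s}$. Its facet normals $(0,0,1),(2,4,1),(2,2,1)$ all have $A=1$, so it has a crepant resolution. Formula (6) gives
$$(1+S)Q=(1+S)(1-u_6)+6S+(1-u_1)\big[(1+S)(1+3u_6+u_3u_6+u_3)-2Su_3\big].$$
Hence $q=98LS-42S^2$, whereas row 3 gives $96LS-42S^2$. This reflects the three-index antisymmetric matter studied in [MT].

## 7. Discussion

Theorem 1.1 shows that the Euler characteristic of a crepant resolution is determined by the discriminant and the ideal $(f^3,g^2)$ on the base. It applies equally to singular gauge divisors, non-Tate forms, nontrivial Mordell–Weil groups and resolutions with non-flat fibers. For Tate models, Theorem 4.1 replaces the search for a sequence of blowups by a finite computation with seven lattice points.

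We have not computed individual Hodge numbers. We have also not decided whether $\mathrm I_{2n+1}^{\rm ns}$ has a projective crepant resolution when the triple intersection in Theorem 1.2 is empty. The formula for the stringy Euler characteristic holds in either case.
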